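\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{conv}[lemma]{Convention}
\numberwithin{equation}{section}

\newcommand\kk{\Bbbk}
\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\mm{\mathfrak m}
\newcommand\pp{\mathfrak p}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\odd{odd}

\begin{document}

\title[Tor and Ext for pairs of constructible families]
{Quasipolynomial behavior of Tor and Ext for pairs of constructible families}
\author{Claude}
\date{Autonomous unpublished manuscript}

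\begin{abstract}
Over an affine semigroup ring of dimension~$d$, Dao, Miller, Monta\~no, O'Neill, and Woods showed that $\Tor$ and $\Ext$ against a fixed noetherian or artinian module preserve constructibility of families. We let both arguments vary. A constructible family can replace the fixed module exactly when its Bass numbers are bounded. For arbitrary pairs, constructibility is preserved up to a uniform interleaving. If the first family consists of noetherian modules and $d\geq2$, then lengths are piecewise quasipolynomial up to an error of order $2d-3$ in the parameters. The error can be removed in dimension~$2$ over algebraic extensions of finite fields, and its order is optimal for every other ring with $d\geq2$. Exact quasipolynomiality fails even for $\Ext^1(R/I^n,R/J^n)$ with $I$ and $J$ monomial ideals in six variables.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

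\section{Introduction}

\subsection*{Overview}
Let $R=\kk[Q_+]$ be an affine semigroup ring of dimension~$d$. A family $\{M_n\}_{n\in\ZZ^k}$ of finely graded $R$-modules is \emph{constructible}, in the sense of Dao, Miller, Monta\~no, O'Neill, and Woods \cite{DMMOW}, if its graded pieces and structure maps are constant on finitely many Presburger definable regions. The main results \cite[Theorems~2 and~3]{DMMOW} say that local cohomology and the functors
$$
\Tor_i(-,N),\qquad \Ext^i(-,N),\qquad \Ext^i(N,-)
$$
preserve constructibility, and hence produce piecewise quasipolynomial lengths. Here $N$ is a fixed localization of a noetherian or artinian module. It may move in a family only under flatness hypotheses on its Rees monoid and resolution \cite[Theorems~8.5 and~8.8]{DMMOW}, and the extension to two families of powers is left open in \cite[Remark~9.13]{DMMOW}.

\begin{example}\label{e:intro}
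Both arguments vary in many standard constructions. Let $I$ and $J$ be monomial ideals in a polynomial ring~$R$.
\begin{enumerate}
\item $\Tor_i(R/I^n,R/J^{[m]})$ pairs powers with bracket powers.
\item $\Ext^i(R/I^n,R/J^m)$ includes the tangent spaces $\Hom(I^n,R/I^n)$ to Hilbert schemes of points.
\item $(\mm^n/\mm^{n+1})\otimes(\mm^n/\mm^{n+1})$ has length of order $n^{2d-2}$. For $d\geq2$ its graded pieces have unbounded dimension, so it is not constructible.
\end{enumerate}
\end{example}

The best one could hope for is that every pair of constructible families still gives piecewise quasipolynomial lengths. We determine the rings for which this is true, and we find the optimal error term for all the others.

\subsection*{Functorial preservation of constructibility}
The first result gives the exact hypothesis needed on the second argument.

\begin{theorem}\label{t:bounded}
The following are equivalent for a constructible family $\{N_m\}$.
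\begin{enumerate}
\item[(a)] For each $i$ and each monomial prime~$\pp$, the Bass numbers $\mu_i(\pp,N_m)$ are bounded independently of~$m$.
\item[(b)] The same holds for the local Betti numbers $\beta_i(\pp,N_m)$.
\item[(c)] $\{\Tor_i(M_n,N_m)\}_{n,m}$ is constructible for all $i$ and all constructible $\{M_n\}$.
\item[(d)] $\{\Ext^i(M_n,N_m)\}_{n,m}$ is constructible for all $i$ and all constructible $\{M_n\}$.
\item[(e)] $\{\Ext^i(N_m,M_n)\}_{n,m}$ is constructible for all $i$ and all constructible $\{M_n\}$.
\end{enumerate}
\end{theorem}

The fixed modules allowed in \cite[Theorem~2]{DMMOW} satisfy~(a). Noetherian modules satisfy~(b) as soon as their ordinary Betti numbers are bounded. Over a polynomial ring, the Taylor resolution shows that this covers $R/J_m$ for every constructible family of monomial ideals with boundedly many generators, such as $J^{[m]}$ or $\langle x^m,y\rangle$. All the numerical conclusions of \cite[Theorem~3]{DMMOW} then apply to the output.

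Without boundedness, the failure of constructibility is confined to torsion of bounded exponent. Call a family \emph{nearly constructible} if it is interleaved with a constructible family, uniformly in the parameter (Definition~\ref{d:interleaved}).

\begin{theorem}\label{t:nearly}
If $\{M_n\}$ and $\{N_m\}$ are nearly constructible, then so are $\{\Tor_i(M_n,N_m)\}$, $\{\Ext^i(M_n,N_m)\}$, and $\{H^i_I(M_n)\}$, for all $i$ and all monomial ideals~$I$.
\end{theorem}

\subsection*{Quasipolynomial growth}
Two families can always be indexed by a common group, so we now write $n$ for all the parameters and put $\|n\|=1+\sum_j|n_j|$.

\begin{theorem}\label{t:length}
Let $\{M_n\}$ and $\{N_n\}$ be constructible, with each module $M_n$ noetherian. Let $X_n$ be $\Tor_i(M_n,N_n)$ or $\Ext^i(M_n,N_n)$, and consider its length $\ell(X_n)$ on the set of $n$ where it is finite.
\begin{enumerate}
\item If $d=1$, or if $d=2$ and $\kk$ is algebraic over a finite field, then $\ell(X_n)$ is piecewise quasipolynomial.
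\item If $d\geq2$, there is a piecewise quasipolynomial $P$ of degree at most $2d-2$ with
$$
\ell(X_n)=P(n)+O\bigl(\|n\|^{2d-3}\bigr).
$$
\item For every ring $R$ not covered by\/ \textup{(1)}, there are constructible families of finite length modules such that $\ell(X_n)-P(n)$ is not $o\bigl(\|n\|^{2d-3}\bigr)$ for any piecewise quasipolynomial~$P$. This occurs for both functors, with $i=0$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) also hold for the length of $X_n$ in any Presburger family of finite sets of degrees. No Rees algebra is assumed noetherian. The degree $2d-2$ is attained in Example~\ref{e:intro}(3).

For instance, if $d\geq2$ and $I,J$ are $\mm$-primary monomial ideals, then $\ell\bigl(\Ext^i(R/I^n,R/J^n)\bigr)/n^{2d-2}$ has a rational limit along each residue class modulo some integer. Even for ordinary powers, an error term is unavoidable.

\begin{theorem}\label{t:powers}
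Over any field, the polynomial ring $R$ in six variables has $\mm$-primary monomial ideals $I$ and $J$ such that
$$
\ell\bigl(\Ext^1(R/I^n,R/J^n)\bigr)=P(n)+\gamma(16n)\quad\text{for }n\gg0,
$$
where $P$ is a quasipolynomial and $\gamma(16n)$ is the number of cycles of the perfect out-shuffle of $16n$ cards. This length is not eventually quasipolynomial.
\end{theorem}

\subsection*{Broader context}
Polynomial growth with one argument fixed goes back to Kodiyalam \cite{Kod}; see \cite{KT} for powers in the first argument of $\Ext$. The closest earlier work with two varying arguments is that of Theodorescu \cite{The}, building on Fields, on the lengths of $\Tor_i(M/I^nM,N/J^mN)$. It rests on finite generation of $\bigoplus_{n,m}\Tor_i(I^nM,J^mN)$ over a bigraded polynomial ring. Theorem~\ref{t:powers} shows that $\Ext$ behaves differently.

Our upset resolutions are a parametrized form of those of Miller \cite{Mil}. Interleavings come from persistent homology \cite{Les}, and \S\ref{s:nearly} is guided by the interpretation of derived tensor products as convolutions \cite{KS,Mic}. Lemma~\ref{l:rank}(1) is a quantitative, piecewise periodic form of the approximation of ranks over group algebras by F\o lner sets \cite{Ele}. We have not tried to minimize the number of variables in Theorem~\ref{t:powers}.

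\begin{conv}
The semigroup $Q_+$ is finitely generated, has no nonzero units, and generates $Q\cong\ZZ^d$, with $d\geq1$. It defines a partial order $\preceq$ on~$Q$, and $\mm$ is the graded maximal ideal of~$R$. Modules, $\Hom$, and $\Ext$ are $Q$-graded. Families are indexed by a free abelian group $Z$ of finite rank, and are extended by zero where undefined. As in \cite[Convention~9.1]{DMMOW}, constructible means constructible over some Rees monoid. If $N$ has finite-dimensional graded pieces, then Matlis duality \cite[Corollary~6.12]{DMMOW} gives
\begin{equation}\label{eq:dual}
\Ext^i(M,N)\cong\Tor_i(M,N^\vee)^\vee.
\end{equation}

Fix $v\in Q_+$ interior to the real cone $\RR_+Q_+$, and put $t=x^v$. Since $Q_+$ contains a translate of its saturation, every finite subset of $Q$ is moved into $Q_+$ by adding a large multiple of~$v$. When $d\geq2$ we choose coordinates with $\NN^d\subseteq Q_+$ and take $v=(1,\dots,1)$. To find such coordinates, start with a basis of $Q$ whose first vector is interior, add a large multiple of it to the second, and then add large multiples of the new second vector to all the others. Distances are measured in the sup norm.
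\end{conv}

\section{Constructible families}

\subsection{Presburger sets}
A set is \emph{Presburger} if it is first-order definable in $(\ZZ,+,<)$, and a function is Presburger if its graph is. Write $W_n$ for the slice over $n$ of a set $W\subseteq Z\times\ZZ^e$. We use three standard facts.
\begin{enumerate}
\item[(P1)] A Presburger set is a finite disjoint union of \emph{cells}. A cell is the intersection of a rational polyhedron with a residue class modulo some integer~$p$. Thus membership depends only on a residue and on the signs of finitely many affine forms \cite[Theorem~2.10]{DMMOW}.
\item[(P2)] Call $W$ a \emph{window} if it is Presburger with finite slices. Then $\#W_n$ is piecewise quasipolynomial of degree at most~$e$ (\cite[Theorem~1.10]{Woo}, \cite[Theorem~3.11]{DMMOW}). Also $W_n$ lies within $O(\|n\|)$ of the origin, because the recession cone of each nonempty cell meets $0\times\RR^e$ only in~$0$.
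\item[(P3)] Let $S$ be a cell with polyhedron~$\Pi$. If $S_{n'}\neq\varnothing$, then every real point of $\Pi_n$ is within $O(\|n-n'\|)$ of $S_{n'}$, with a constant depending only on the cell. This is \cite[Theorems~10.5 and~17.2]{Sch} with zero objective function.
\end{enumerate}

\subsection{Upset resolutions}

\begin{defn}
A family $\{M_n\}_{n\in Z}$ is \emph{uniform} if there are a partition of $Z\times Q$ into finitely many Presburger \emph{regions}~$S$, finite-dimensional spaces $M_S$, and identifications $M_{n,a}=M_S$ for $(n,a)\in S$, such that for $a\preceq b$ the structure map $M_{n,a}\to M_{n,b}$ depends only on the regions of $(n,a)$ and~$(n,b)$.
\end{defn}

In particular, structure maps within a region are identities. Uniformity is preserved by Matlis duality, by linear changes of parameter, and by restriction of $M_n$ to an order interval whose endpoints are Presburger functions of~$n$.

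Constructibility \cite[Definition~7.6]{DMMOW} asks for more. It requires a \emph{Rees monoid}, meaning a Presburger submonoid $G_+\subseteq Z\times Q$ of full rank, with no nonzero units, whose slice over $0$ is~$Q_+$. The sum $\bigoplus_nM_n$ must be a $\kk[G_+]$-module satisfying the condition above for the order defined by~$G_+$. Proposition~\ref{p:rees} shows that such a monoid always exists.

\begin{defn}
An \emph{upset family} is a nonempty Presburger set $U\subseteq Z\times Q$ with $U_n+Q_+\subseteq U_n$ for all~$n$. It defines submodules $\kk[U_n]\subseteq\kk[Q]$. An \emph{upset complex} is a family of complexes whose terms are finite direct sums of such modules, and whose differentials are scalar matrices independent of~$n$. The entry from $U$ to $U'$ must vanish unless $U\subseteq U'$.
\end{defn}

Consecutive scalar matrices in an upset complex have product zero, as one sees by evaluating each column at a point of its upset. Each homology family is uniform: take as regions the atoms of the Boolean algebra generated by the upsets in three consecutive terms.

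\begin{lemma}\label{l:resolution}
Every uniform family $\{M_n\}$ has a left resolution by an upset complex in which every $U_n$ lies in the upset generated by the support of~$M_n$.
\end{lemma}
\begin{proof}
For each region $S$ with $M_S\neq0$ there is a homomorphism
\begin{equation}\label{eq:canonical}
M_S\otimes_\kk\kk[S_n+Q_+]\to M_n.
\end{equation}
In degree $b$ it is the structure map $M_{n,a}\to M_{n,b}$ for any $a\in S_n$ with $a\preceq b$; the choice of $a$ is immaterial. The sum of these maps is surjective. Refine the regions by the upsets $S+Q_+$. On each new region $S'$ the kernel is a fixed subspace of the sum of those $M_S$ for which $S'\subseteq S+Q_+$, and its structure maps are inclusions. So the kernel is uniform, and its maps~\eqref{eq:canonical} are scalar matrices of the required kind. Now repeat.
\end{proof}

\begin{prop}\label{p:rees}
A family is constructible if and only if it is uniform.
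\end{prop}
\begin{proof}
Constructible families are uniform by definition. Conversely, present a uniform family by Lemma~\ref{l:resolution}, and cut the finitely many upset families $U$ in the presentation into cells. By (P1), we can partition $Z$ into pieces~$T$, according to residues modulo some $p$ and signs of finitely many affine forms, so that the piece containing $n$ determines which cells have nonempty slice over~$n$.

Choose a basis $u_1,\dots,u_k\in pZ$ of $Z\otimes\QQ$ inside one open chamber of the nonzero linear parts of these forms. Each $T$ is then convex for the partial order generated by the~$u_j$. By (P3) there is an integer $c$ such that $U_n+cv\subseteq U_{n+u_j}$ whenever $n$ and $n+u_j$ lie in the same piece.

Let $G_+$ be the Rees monoid generated by $0\times Q_+$ and the vectors $(u_j,cv)$. For the resulting order, $T\times Q$ is convex and $U\cap(T\times Q)$ is an upset in it. The presentation matrix therefore defines a map between sums of the indicator $\kk[G_+]$-modules of these sets. The sum over $T$ of the cokernels is a constructible $\kk[G_+]$-module whose slices are the~$M_n$.
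\end{proof}

From now on we use the two notions interchangeably.

\begin{lemma}\label{l:lines}
For a constructible family $\{M_n\}$, the number of degrees $a$ in a coset of $\ZZ v$ at which $t\colon M_{n,a}\to M_{n,a+v}$ is not bijective is bounded independently of $n$ and the coset.
\end{lemma}
\begin{proof}
The map is injective unless $a$ is the last point of its region on the coset. It is surjective unless $a+v$ is the first point of its region on the coset.
\end{proof}

\section{Functors preserving constructibility}

A monomial prime $\pp$ corresponds to a face $F$ of~$Q_+$, and the graded localization $(R/\pp)_F$ is $\kappa=\kk[\ZZ F]$. Graded $\kappa$-modules are free. Set
$$
\mu_i(\pp,N)=\rank_\kappa\Ext^i(R/\pp,N)_F,\qquad
\beta_i(\pp,N)=\rank_\kappa\Tor_i(\kappa,N).
$$
The graded injective hull of $N$ has $\sum_\pp\mu_0(\pp,N)$ indecomposable summands \cite{GW}. Each is the Matlis dual of a flat module $\kk[b+\ZZ F+Q_+]$, that is, of a shift of~$R_F$ \cite[Chapter~11]{MS}.

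\begin{prop}\label{p:flat}
If $\{N_m\}$ is constructible and $\{N_m^\vee\}$ satisfies condition \textup{(a)} of Theorem~\ref{t:bounded}, then $\{N_m\}$ satisfies condition~\textup{(c)}.
\end{prop}
\begin{proof}
Dualizing injective hulls shows that each $N_m$ is a quotient of a sum of at most $s$ modules $\kk[V]$ with $V=b+\ZZ F+Q_+$, where $s$ is independent of~$m$. We first make these surjections definable.

Consider one map $\phi\colon\kk[V]\to N_m$, and let $f$ be the sum of the generators of~$F$. Some region $S$ contains $(m,b-jf)$ for infinitely many $j\in\NN$. These degrees generate $\kk[V]$, so $V\subseteq S_m+Q_+$. The map~\eqref{eq:canonical} for $S$ is surjective in these degrees. Hence the image of its restriction to $N_S\otimes\kk[V]$ contains the image of~$\phi$.

Thus each $N_m$ is covered by at most $s$ such restrictions. There are finitely many possible lists of pairs $(S_j,F_j)$. Fix one list, and put $V_j=b_j+\ZZ F_j+Q_+$. The conditions that $V_j\subseteq(S_j)_m+Q_+$ and that the restrictions cover $N_m$ are Presburger in $(m,b_1,b_2,\dots)$. Indeed, surjectivity in degree $a$ depends only on the region of $(m,a)$ and on which $V_j$ contain~$a$. For each~$m$, take the first list that works and the least solution in a Presburger well-ordering. This gives a surjection $L_{0,m}\to N_m$ from a finite sum of upset families, each slice of which is zero or a shift of some~$R_F$.

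As in Lemma~\ref{l:resolution}, the kernel is uniform. Its dual $L_{0,m}^\vee/N_m^\vee$ satisfies~(a), by the long exact sequence for $\Ext(R/\pp,-)$. Repeating the construction gives an upset complex $L_\bullet$ that is a flat resolution of $N_m$ for every~$m$.

Let $A_\bullet$ be an upset resolution of $\{M_n\}$. We have $\kk[U]\otimes\kk[V]=\kk[U+V]$ whenever $\kk[V]$ is a shift of a localization of~$R$. So the total complex of $A_\bullet\otimes L_\bullet$ is an upset complex with parameters $(n,m)$. Its homology is $\Tor_\bullet(M_n,N_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bounded}]
(c)$\Rightarrow$(b). The family $T_m=\Tor_i(\kappa,N_m)$ is constructible by~(c), hence so is its dual. Write $T_m\cong\bigoplus_j\kappa(-a_j)$. Then $T_m^\vee\cong\bigoplus_j\kappa(a_j)$, so
$$
\Tor_i(T_m^\vee,N_m)_0\cong\bigoplus_j(T_m)_{a_j}
$$
has dimension at least $\beta_i(\pp,N_m)$. This dimension is bounded, again by~(c).

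(b)$\Rightarrow$(a). This is a uniform version of a familiar Koszul argument; compare \cite[Theorem~2.1]{Mel}. Let $K$ be the Koszul complex on monomial generators of~$\pp$, and localize everything along~$F$. The finitely many modules $H_b(K)$ have finite rank over~$\kappa$. The spectral sequence $\Tor_a(H_b(K),N_m)\Rightarrow H_{a+b}(K\otimes N_m)$ therefore bounds the ranks of the $\kappa$-modules $H_b(K\otimes N_m)$. The spectral sequence starting from $\Ext^a(R/\pp,H_b(K\otimes N_m))$ then bounds the rank of each cohomology module of
$$
\operatorname{RHom}(R/\pp,K\otimes N_m)\cong K\otimes\operatorname{RHom}(R/\pp,N_m).
$$
The differential of $K$ acts as zero on the right side, so $\Ext^i(R/\pp,N_m)_F$ is a summand of its $i$th cohomology.

With Proposition~\ref{p:flat}, these implications show that (a) for $N^\vee$ implies (c), (b), and (a) for~$N$. Exchanging $N$ and $N^\vee$ shows that the three conditions are equivalent and invariant under duality. By~\eqref{eq:dual}, condition (d) is (c) for $N^\vee$, and (e) is (c) for~$N$.
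\end{proof}

\begin{cor}\label{c:dim1}
If $d=1$, every constructible family satisfies the conditions of Theorem~\ref{t:bounded}.
\end{cor}
\begin{proof}
We check (b). At $\pp=0$ the only Betti number is the rank of~$N_m$, which is bounded. At $\pp=\mm$, Theorem~\ref{t:bounded} for the constant family $\kk$ shows that $\{\Tor_i(N_m,\kk)\}$ is constructible. It is killed by~$t$, and $Q/\ZZ v$ is finite, so Lemma~\ref{l:lines} bounds its length.
\end{proof}

\section{Constructibility up to interleaving}\label{s:nearly}

\begin{defn}\label{d:interleaved}
Families $\{X_n\}$ and $\{Y_n\}$ are \emph{interleaved} if, for some $c\in\NN$ independent of~$n$, there are homomorphisms $X_n\to Y_n$ and $Y_n\to X_n$ of degree $cv$ whose two composites are multiplication by~$t^{2c}$.
\end{defn}

This is an equivalence relation. It is preserved by Matlis duality, by local cohomology, and by $\Tor$ and $\Ext$ in each argument, since these functors are $R$-linear. If degree-zero maps $\phi_n\colon X_n\to Y_n$ have kernels and cokernels killed by~$t^c$, then $t^{2c}\phi_n$ and $y\mapsto t^c\phi_n^{-1}(t^cy)$ form an interleaving.

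\subsection{Convex upsets}
Call an upset $U\subseteq Q$ \emph{convex} if $U=\widetilde U\cap Q$ for a convex set $\widetilde U\subseteq\RR^d$ stable under adding $\RR_+Q_+$.

\begin{lemma}\label{l:convex}
Let $d\geq2$. One power of~$t$, depending only on~$R$, kills the homology of the cone of
$$
\kk[U]\otimes^L_R\kk[V]\to\kk[U+V]
$$
for all convex upsets $U$ and~$V$.
\end{lemma}
\begin{proof}
Put $R^e=R\otimes_\kk R$ and $\tau=t\otimes t$. Let $K$ be the Koszul complex over $R^e$ on the elements $x_j\otimes1-1\otimes x_j$ for $1\leq j\leq d$. The augmentation $K\to R$ becomes a quasi-isomorphism after inverting~$\tau$, since $R[t^{-1}]$ is the Laurent polynomial ring in the~$x_j$. Its cone has finitely many homology modules, each finitely generated and so killed by a power of~$\tau$. Consequently a fixed power $\tau^c$ kills the cokernel of
$$
H_j(K\otimes_{R^e}E)\to\Tor_j^{R^e}(R,E)
$$
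for all $j$ and all $R^e$-modules~$E$. For $j=0$ the map is surjective. Take $E=\kk[U]\otimes_\kk\kk[V]$. The target is then $\Tor^R_j(\kk[U],\kk[V])$, on which $\tau$ acts as~$t^2$.

The degree $q$ part of $K\otimes E$ has a basis indexed by pairs $(a,J)$ with $J\subseteq\{1,\dots,d\}$, $a\in U$, and $a+\sum_{j\in J}e_j\in q-V$. It is the cellular chain complex of the union $\Sigma_q$ of all unit lattice cubes, of any dimension, contained in the convex set
$$
\Omega_q=\widetilde U\cap(q-\widetilde V).
$$
Multiplication by $\tau$ is induced by the translation $\Sigma_q\to\Sigma_{q+2v}$ by~$v$. If $y\in\Omega_q$, then $y+[0,2]^d\subseteq\Omega_{q+2v}$, so $y+v\in\Sigma_{q+2v}$. The translation thus factors through~$\Omega_q$, which is empty or contractible.

Hence $\tau$ kills $H_j(K\otimes E)$ for $j>0$, and it kills the kernel of the surjection $H_0(K\otimes E)\to\kk[U+V]$. The power $t^{2c+2}$ has the required property.
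\end{proof}

\subsection{Convex resolutions}

\begin{proof}[Proof of Theorem~\ref{t:nearly}]
The functors preserve interleavings, so we may assume that both families are constructible and indexed by the same group. Local cohomology is covered by \cite[Theorem~8.1]{DMMOW}. By~\eqref{eq:dual} and Corollary~\ref{c:dim1}, it remains to treat $\Tor_i$ for $d\geq2$.

Let $A$ and $B$ be upset resolutions of the two families with the terms beyond degree $i+1$ removed. Then $\Tor_i(M_n,N_n)=H_i(A_n\otimes^LB_n)$. Partition $Z\times Q$ into finitely many cells so that each upset family in $A$ or $B$ is a union of cells. For a cell $S$ with polyhedron~$\Pi$, define a Presburger family of convex upsets by
$$
C^S_n=(\Pi_n+\RR_+Q_+)\cap Q\ \text{ if }S_n\neq\varnothing,
\qquad C^S_n=\varnothing\ \text{ otherwise}.
$$
For each $U$ in $A$ or~$B$, put $\widehat U=\bigcup_{S\subseteq U}C^S$. By (P3), each point of $\widehat U_n$ is within bounded distance of~$U_n$. So for some fixed~$c$,
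$$
\widehat U_n+cv\subseteq U_n\subseteq\widehat U_n.
$$
The operation $U\mapsto\widehat U$ preserves inclusions. Keeping the same matrices therefore gives upset complexes $\widehat A\supseteq A$ and $\widehat B\supseteq B$, with quotients killed by~$t^c$.

The module $\kk[\widehat U_n]$ is resolved by the complex whose $j$th term is the sum of the modules $\kk[C_n^{S_0}\cap\dots\cap C_n^{S_j}]$, over all sets of $j+1$ cells in~$U$. Indeed, in each degree of $\widehat U_n$ this is the chain complex of a simplex. The resolution is functorial for inclusions $U\subseteq U'$. Taking total complexes yields bounded upset complexes $A'$ and~$B'$, made of convex upsets and quasi-isomorphic to $\widehat A$ and~$\widehat B$.

Let $A'*B'$ be the upset complex obtained from $A'\otimes B'$ by replacing each $\kk[U_n]\otimes\kk[V_n]$ with $\kk[U_n+V_n]$. Consider
$$
A\otimes^LB\to\widehat A\otimes^L\widehat B\simeq A'\otimes^LB'\to A'*B'.
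$$
The cone of the first arrow has homology killed by~$t^{2c}$. The cone of the last arrow has a filtration, of length independent of~$n$, by cones as in Lemma~\ref{l:convex}. So a fixed power of $t$ kills the kernel and cokernel of the induced map from $\Tor_i(M_n,N_n)$ to the constructible family $H_i(A'*B')$.
\end{proof}

\section{Quasipolynomial approximation}

This section proves parts (1) and (2) of Theorem~\ref{t:length}. The case $d=1$ follows from Corollary~\ref{c:dim1} and \cite[Theorem~3.11]{DMMOW}, so assume $d\geq2$. Theorem~\ref{t:nearly} controls the part of $\Tor$ that survives multiplication by a fixed power of~$t$. The rest is measured by ranks of banded matrices on a lattice of rank $2d-2$.

\subsection{Banded matrices}

\begin{defn}
A \emph{banded family} on $\ZZ^e$ is a family of matrices $\phi_n$ with blocks $\phi_n(y',y)\in\kk^{s\times s}$, for $y,y'\in\ZZ^e$, such that
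\begin{itemize}
\item the blocks take finitely many values, each on a Presburger set of $(n,y',y)$;
\item $\phi_n(y',y)=0$ when the distance from $y$ to $y'$ exceeds a fixed integer~$r$; and
\item each $\phi_n$ has finitely many nonzero blocks.
\end{itemize}
\end{defn}

\begin{lemma}\label{l:rank}
Let $\{\phi_n\}$ be a banded family on~$\ZZ^e$, with $e\geq1$.
\begin{enumerate}
\item We have $\rank\phi_n=P(n)+O(\|n\|^{e-1})$ for a piecewise quasipolynomial $P$ of degree at most~$e$.
\item If $e=1$ and $\kk$ is algebraic over a finite field, then $\rank\phi_n$ is a Presburger function of~$n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $\sigma=\sum_u\phi_n(y+u,y)z^u\in\kk[\ZZ^e]^{s\times s}$ the \emph{type} of $(n,y)$. There are finitely many types. Group the indices into cubes of side~$p$, for a modulus $p$ given by (P1), and enlarge the blocks accordingly. For fixed $n$ the type then depends only on the signs of a fixed list of affine forms in $(n,y)$. By (P2), all nonzero columns lie in a box $\Omega_n=[-C\|n\|,C\|n\|]^e$.

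(1) Let $\rho_\sigma$ be the rank of $\sigma$ over the domain $\kk[\ZZ^e]$. Choose $\rho_\sigma$ columns of $\sigma$ that are independent over this domain, and $s-\rho_\sigma$ independent vectors in its kernel. Choose $r'\geq r$ bounding the supports of all these vectors, for all types. Let $\Gamma_{\sigma,n}$ be the set of $y$ such that all lattice points within $r'$ of $y$ lie in $\Omega_n$ and have type~$\sigma$.

Translate the chosen columns to all $y\in\Gamma_{\sigma,n}$. This gives columns of $\phi_n$ that are independent over~$\kk$, and those coming from different types have disjoint supports. In the same way, the translated kernel vectors are independent vectors in $\ker\phi_n$ supported in~$\Omega_n$. Therefore
$$
\sum_\sigma\rho_\sigma\,\#\Gamma_{\sigma,n}
\leq\rank\phi_n\leq
s\,\#\Omega_n-\sum_\sigma(s-\rho_\sigma)\,\#\Gamma_{\sigma,n}.
$$
A point of $\Omega_n$ in no $\Gamma_{\sigma,n}$ is within $r'$ of the boundary of the box or of one of boundedly many hyperplanes. So the two bounds differ by $O(\|n\|^{e-1})$. The lower bound is piecewise quasipolynomial by~(P2).

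(2) The entries generate a finite field, over which we compute the rank. Read the block columns in increasing order of~$y$. The \emph{state} at $y$ is the space of those vectors in the span of the earlier columns that are supported in the rows $[y-r,y+r)$, translated by~$-y$. There are finitely many states. Earlier columns vanish in rows $\geq y+r$, and all other columns vanish in rows $<y-r$. So the state and type at $y$ determine both the next state and the increase in rank.

The interval $\Omega_n$ is a union of boundedly many runs of constant type, whose endpoints are Presburger functions of~$n$. Along a run the state is eventually periodic. For each type and initial state, the final state and the total increase in rank are therefore Presburger functions of the length of the run. Composing boundedly many such functions proves the claim.
\end{proof}

\subsection{Reduction to windows}
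For a window $W\subseteq Z\times Q$, write $\ell_W(X_n)=\sum_{q\in W_n}\dim_\kk X_{n,q}$.

\begin{lemma}\label{l:reduction}
To prove parts \textup{(1)} and \textup{(2)} of Theorem~\ref{t:length}, for $\ell$ and for every~$\ell_W$, it suffices to treat $\ell_W\bigl(\Tor_i(M_n,N_n)\bigr)$ with all $M_n$ and $N_n$ noetherian.
\end{lemma}
\begin{proof}
By~\eqref{eq:dual} we may take $X_n=\Tor_i(M_n,N_n)$. The families $\Tor_j(M_n,\kk)$ are constructible and have finite length. By (P2), the minimal free resolution of $M_n$ is generated, through step $i+1$, in degrees within $C\|n\|$ of the origin. Thus for fixed~$n$, the space $X_{n,q}$ is determined by the \emph{pattern} at~$q$: the function assigning to each $a\in[-C\|n\|,C\|n\|]^d$ the region of $(n,q+a)$ for~$N$.

For each $n$ there are finitely many patterns. Equality of the patterns at $q$ and $q'$ is a Presburger relation in $(n,q,q')$. So the degrees $q$ whose pattern occurs only finitely often form a window. It contains the support of $X_n$ whenever $\ell(X_n)$ is finite. This reduces $\ell$ to~$\ell_W$.

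For any window~$W$, the value $\ell_W(X_n)$ involves $N_n$ only in degrees within $O(\|n\|)$ of the origin. We may therefore replace $N_n$ by its restriction to the finite order interval from $-C'\|n\|v$ to $C'\|n\|v$, for a large constant~$C'$.
\end{proof}

\subsection{A banded complex for Tor}
Assume now that all $M_n$ and $N_n$ are noetherian, and let $A$ and $B$ be upset resolutions as in Lemma~\ref{l:resolution}. Let $D$ be a $Q$-graded resolution of $R$ by free modules of finite rank over the noetherian ring $\Lambda=R\otimes_{\kk[t]}R$. Put
$$
C_n=(A_n\otimes_{\kk[t]}B_n)\otimes_\Lambda D.
$$

\begin{lemma}\label{l:complex}
There are isomorphisms $H_j(C_n)\cong\Tor_j(M_n,N_n)$ of $Q$-graded $\kk[t]$-modules.
\end{lemma}
\begin{proof}
Choose quasi-isomorphisms $A'\to A_n$ and $B'\to B_n$ from $R$-free resolutions of $M_n$ and~$N_n$. All four complexes consist of torsion-free, hence flat, $\kk[t]$-modules. So $A'\otimes_{\kk[t]}B'\to A_n\otimes_{\kk[t]}B_n$ is a quasi-isomorphism. Its source is $\Lambda$-free, whence
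$$
C_n\simeq(A'\otimes_{\kk[t]}B')\otimes_\Lambda R=A'\otimes_RB'.\qedhere
$$
\end{proof}

Every nonempty upset $U_n$ in $A_n$ or $B_n$ lies in a translate of~$Q_+$. So each term of $C_n$ has finite-dimensional graded pieces. Moreover, $U_n$ meets each coset $y\in Q/\ZZ v\cong\ZZ^{d-1}$ in a half-line, whose first point $u_n(y)$ is a Presburger function of $(n,y)$. Each term of $C_n$ is thus a finite sum of shifted modules with $\kk$-bases
\begin{equation}\label{eq:basis}
t^h\,x^{u_n(y)}\otimes x^{u'_n(y')}
\qquad(h\in\NN,\ \ y,y'\in\ZZ^{d-1}).
\end{equation}
The differentials of $A$ and $B$ fix $(y,y')$. The differential of $D$ multiplies by fixed linear combinations of monomials $x^a\otimes x^b$, so it moves $(y,y')$ a bounded distance. In these bases each differential of $C_n$ has finitely many distinct entries, each occurring on a Presburger set.

\begin{proof}[Proof of Theorem~\ref{t:length}(1) for $d=2$]
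Fix a degree~$q$. In each summand, the index $y\in\ZZ$ in~\eqref{eq:basis} determines $y'$ and~$h$. After padding with zero rows and columns, the differentials in degree $q$ are banded families on $\ZZ$ with parameter $(n,q)$. So are the identity maps of the terms. By Lemma~\ref{l:rank}(2), $\dim X_{n,q}$ is a Presburger function of $(n,q)$. Now $\ell_W(X_n)$ counts the pairs $(q,j)$ with $q\in W_n$ and $1\leq j\leq\dim X_{n,q}$, so (P2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:length}(2)]
Call a function $f(n,q)$ \emph{good} if, for every window~$W$, the sum $\sum_{q\in W_n}f(n,q)$ is a piecewise quasipolynomial of degree at most $2d-2$ plus $O(\|n\|^{2d-3})$. Good functions are closed under linear combinations and under fixed translations of~$q$.

Suppress $n$ from the notation, and put $X^j=\Tor_j(M,N)$. By Theorem~\ref{t:nearly}, each $X^j$ with $j\leq i$ is interleaved with a constructible family~$Y^j$, by maps of a common degree~$bv$. Put $c=2b$, and set
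\begin{gather*}
h_j(q)=\dim X^j_q,\qquad
\bar h_j(q)=\dim H_j(C/t^cC)_q,\\
r_j(q)=\rank\bigl(t^c\colon X^j_{q-cv}\to X^j_q\bigr).
\end{gather*}

\emph{The functions $\bar h_j$ are good.} The complex $C/t^cC$ has as basis the elements~\eqref{eq:basis} with $h<c$. There are boundedly many of these over each $(y,y')\in\ZZ^{2d-2}$. Restricted to the degrees in a window, its differentials and the identity maps of its terms are banded families on $\ZZ^{2d-2}$. Apply Lemma~\ref{l:rank}(1).

\emph{The functions $r_j$ are good.} The map defining $r_j(q)$ factors through $Y^j_{q-bv}$. In turn, $t^{4b}\colon Y^j_{q-3bv}\to Y^j_{q+bv}$ factors through that map. So $r_j$ is bounded, and $r_j(q)=\dim Y^j_q$ whenever $t$ acts bijectively on $Y^j$ at every step from $q-3bv$ to $q+bv$. By Lemma~\ref{l:lines}, there are boundedly many exceptions on each coset of~$\ZZ v$. A window meets $O(\|n\|^{d-1})$ cosets, so
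$$
\sum_{q\in W_n}r_j(q)=\ell_W(Y^j_n)+O(\|n\|^{d-1}).
$$
The first term is piecewise quasipolynomial of degree at most $d\leq2d-2$, and $d-1\leq2d-3$.

Finally, $t^c$ is injective on~$C$. The resulting long exact sequence and Lemma~\ref{l:complex} give
$$
h_j(q)=\bar h_j(q)+r_j(q)+r_{j-1}(q)-h_{j-1}(q-cv),
$$
where $h_{-1}=r_{-1}=0$. By induction $h_i$ is good, and Lemma~\ref{l:reduction} completes the proof.
\end{proof}

\section{Failure of quasipolynomiality}

This section proves Theorems~\ref{t:length}(3) and~\ref{t:powers}. Until \S\ref{b:transfer}, $R$ is a polynomial ring in $d\geq2$ variables. Write $|a|$ for the sum of the coordinates of $a\in\ZZ^d$, and $\leq$ for the coordinatewise order.

\subsection{Graphs of holes}
Let $H$ be a set of vectors $a\in\NN^d$ with $|a|=r$, called \emph{holes}. Let $J_H$ be generated by $\mm^{r+1}$ and the monomials of degree $r$ that are not holes. Two holes are \emph{adjacent} if they differ by some $e_j-e_l$.

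For $q\in\ZZ^d$, let $H_q$ be the graph on the holes $a\geq q$. A vertex $a$ of $H_q$ is \emph{grounded} if $a_j=0>q_j$ for some~$j$. A component is \emph{free} if it has no grounded vertex. Let $g(q)$ be the number of free components.

\begin{lemma}\label{l:holes}
Suppose that $H$ and the positive integers $r$ and $m$ depend on $n\in\NN$ in a Presburger way. Then the lengths of
$$
\Ext^1(R/\mm^m,R/J_H)\quad\text{and}\quad
\Hom(\mm^m/\mm^{m+2},\mm^{r-1}/J_H)
$$
both differ from $\sum_{|q|=r-m-1}g(q)$ by eventually quasipolynomial functions of~$n$.
\end{lemma}
\begin{proof}
The ideal $\mm^m$ is presented by its linear syzygies. Consider $E_q=\Hom(\mm^m,R/J_H)_q$. If $|q|\leq r-m-2$, then $E_q=\Hom(\mm^m,R)_q=R_q$. If $|q|=r-m$, then $\dim E_q=\#H_q$. For larger $|q|$ it vanishes.

If $|q|=r-m-1$, an element of $E_q$ is a collection of scalars~$\xi_b$, indexed by $b\geq q$ with $|b|=r-1$, such that $\xi_b=0$ for $b\notin\NN^d$. The syzygies say that, for each $a\in H_q$, the scalars $\xi_{a-e_j}$ with $a_j>q_j$ are all equal. Each hole involves at least one scalar. Distinct holes share a scalar exactly when they are adjacent, and a hole involves an index outside $\NN^d$ exactly when it is grounded. So $\dim E_q$ is $g(q)$ plus the number of indices $b\in\NN^d$ lying below no hole.

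Apart from $g(q)$, all these terms are Presburger counts. The $\Hom$ module in the statement is the sum of the $E_q$ with $|q|\geq r-m-1$. The $\Ext$ module is the quotient of $\bigoplus_qE_q$ by $R/(J_H:\mm^m)$, whose length is another Presburger count. Now use~(P2).
\end{proof}

\subsection{Dimension at least three}

\begin{prop}\label{p:sharp3}
Let $d\geq3$. There is a Presburger family of sets~$H$, with $r$ and $m$ fixed multiples of $n\in\NN$, such that neither length in Lemma~\ref{l:holes} is a quasipolynomial plus $o(n^{2d-3})$.
\end{prop}
\begin{proof}
Place points on a horizontal line in the order
$$
A_{-2n},\dots,A_{-1},A_1,\dots,A_{2n},\ B_{3n},\dots,B_1,B_{-1},\dots,B_{-3n}.
$$
Above the line draw all arcs $A_xA_{-x}$ and $B_xB_{-x}$. Below the line draw $A_xA_{-2x}$ for $1\leq x\leq n$, draw $B_xB_{-2x}$ for $1\leq x\leq3n/2$, and draw $A_xB_{x+n}$ for $n<x\leq2n$. These arcs do not cross, and they form disjoint paths. Write $\odd(x)$ for the odd part of~$x$. The path through $A_xB_{x+n}$ ends at $A_{-\odd(x)}$ and $B_{-\odd(x+n)}$. Every other path has an end $B_x$ with $x>0$.

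Replace each point by two neighboring points and each arc by two nested arcs. Add a lower arc joining the two copies of $A_{-y}$ for positive $y\equiv1\pmod4$, and of $B_{-y}$ for positive $y\equiv3\pmod4$. The number of closed curves is now
$$
z(n)=\#\{x\mid n<x\leq2n,\ \odd(x)\equiv1,\ \odd(x+n)\equiv3\pmod4\}.
$$
Suppose $n=2^\nu\odd(n)$ with $\nu\geq1$. Every counted $x$ is divisible by $2^{\nu-1}$, and every $x\equiv2^{\nu-1}\pmod{2^{\nu+1}}$ in the range is counted. Hence
$$
2^{-\nu-1}n-1\leq z(n)\leq2^{1-\nu}n.
$$
The multiples of any fixed positive integer include infinitely many $n$ for each large~$\nu$. So $z(n)/n$ has no limit along such multiples.

Number the points $1,\dots,20n$ from left to right. Draw the arc from $i$ to $j>i$ in $\ZZ^2$ along the segments joining
$$
(4i,0),\quad(4i,\pm4(j-i)),\quad(4j,\pm4(j-i)),\quad(4j,0),
$$
with the sign given by its side of the line. Distinct curves remain disjoint. Regard lattice points as adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,-1)$. Diagonal adjacencies occur only between the two neighbors of a corner, and in that case we delete the corner. This leaves a Presburger family of graphs with all degrees at most~$2$ and with $z(n)$ cycles.

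Translate the drawing by $(0,81n)$ and use it for the coordinates $(a_1,a_2)$. Let $a_4,\dots,a_d$ range over $\{2,4,\dots,2n\}$. Determine $a_3$ by $|a|=r=C_0n$, with the integer $C_0$ large enough that $a_3>0$. The resulting set $H$ consists of $n^{d-3}$ mutually nonadjacent copies of the drawing. No vertex is ever grounded. So $g(q)$ is the number of vertices of~$H_q$, minus the number of edges, plus the number of cycles of $H$ contained in~$H_q$. The first two terms sum to Presburger counts.

For $m\geq r$, a cycle with coordinatewise minimum $b$ lies in $H_q$ for exactly
$$
\binom{|b|-r+m+d}{d-1}
$$
of the degrees $q$ with $|q|=r-m-1$. As a polynomial in~$m$, this has $(d-1)$st difference $n^{d-1}$ for the step~$n$.

Let $f_C(n)$ be the sum in Lemma~\ref{l:holes} for $m=Cn$. The $(d-1)$st difference of $f_{C_0},\dots,f_{C_0+d-1}$ is therefore $z(n)n^{2d-4}$ plus an eventually quasipolynomial function. If each of these $d$ functions were a quasipolynomial plus $o(n^{2d-3})$, then the bounded sequence $z(n)/n$ would converge along the multiples of a common period. It does not, so one of these values of $C$ has the required property.
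\end{proof}

\subsection{Dimension two}

\begin{prop}\label{p:sharp2}
Let $R=\kk[x,y]$, where $\kk$ is not algebraic over a finite field. There are families $M_n$ and $N_n$ of finite length modules, each supported in two consecutive total degrees, such that $\ell(\Hom(M_n,N_n))$ is not a piecewise quasipolynomial plus $o(\|n\|)$. Their graded dimensions and the matrices of $x$ and $y$ take finitely many values, each on a Presburger set.
\end{prop}
\begin{proof}
Fix $A,B\in\mathrm{GL}_e(\kk)$, a nonzero row vector~$\alpha$, and a column vector~$\beta$. For $n\in\NN^2$ put $s=n_1+n_2$. For $0\leq j\leq s+1$, let $N_n$ have a space $V_j$ in degree $(j,-j)$ and a space $V'_j$ in degree $(j+1,-j)$. All of these are~$\kk^e$, except that $V_0=V'_{s+1}=\kk$. Let $y\colon V_{j+1}\to V'_j$ be the identity for $0\leq j\leq s$. Let the maps $x\colon V_j\to V'_j$ be, in order, $\beta$, then $n_1$ copies of~$A$, then $n_2$ copies of~$B$, and finally~$\alpha$.

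Take $M_n=\mm^m/\mm^{m+2}$ with $m=2s+1$. Homomorphisms of total degree $1-m$ are unconstrained. A homomorphism of degree $q$ with $|q|=-m$ is a sequence $\xi_j\in V_j$, for $q_1\leq j\leq q_1+m$, satisfying $x\xi_j=y\xi_{j+1}$. Here $V_j=0$ outside $[0,s+1]$.

For the $s$ values of $q_1$ with $q_1\leq0$ and $q_1+m\geq s+2$, the solution space has dimension $1$ if $\alpha B^{n_2}A^{n_1}\beta=0$, and dimension $0$ otherwise. For all other $q_1$ its dimension is $0$, $1$, $e-1$, or~$e$, according to linear inequalities in $q_1$ and~$s$. So, up to a piecewise quasipolynomial, the length equals $s$ on the zero set of $\alpha B^{n_2}A^{n_1}\beta$ and equals $0$ elsewhere.

In characteristic zero, take
$$
A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
B=\begin{pmatrix}1&0\\0&2\end{pmatrix},\quad
\alpha=(1,-1),\quad\beta=\begin{pmatrix}0\\1\end{pmatrix}.
$$
The zero set consists of the points $(2^j,j)$. In characteristic~$p$ we use Lech's recurrence \cite{Lec}. Drop the parameter~$n_2$, choose $\theta\in\kk$ transcendental over~$\mathbb F_p$, and take $A$ diagonal with $\alpha A^{n_1}\beta=(1+\theta)^{n_1}-\theta^{n_1}-1$. The zero set consists of the powers of~$p$.

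Suppose a piecewise quasipolynomial $P$, of period $\pi$ and degree at most~$\delta$, approximated the resulting function within $o(\|n\|)$. In both cases the zeros move arbitrarily far from each wall of~$P$. At a large zero~$n$, the value $P(n)$ is therefore a fixed linear combination of the values $P(n+l\pi e_1)$ for $1\leq l\leq\delta+1$. Those points are not zeros, so $P(n)=o(\|n\|)$. This contradicts $P(n)=s+o(\|n\|)$.
\end{proof}

\subsection{Arbitrary affine semigroups}\label{b:transfer}

\begin{proof}[Proof of Theorem~\ref{t:length}(3)]
Let $R=\kk[Q_+]$ again be arbitrary. The linear forms that are at least $1$ on each minimal generator of $Q_+$ form a nonempty polyhedron containing no line. Let $\lambda$ be a vertex. Then $\lambda=1$ on $d$ linearly independent minimal generators $g_1,\dots,g_d$. Sending $x^{g_j}$ to $x_j$, and all other nonconstant monomials to zero, defines a surjection
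$$
R\to\kk[x_1,\dots,x_d]/\langle x_1,\dots,x_d\rangle^2.
$$
The arguments of $\Hom$ in Propositions~\ref{p:sharp3} and~\ref{p:sharp2} are modules over the target. Regrade them by $a\mapsto\sum_ja_jg_j$. They become $R$-modules with the same homomorphisms.

These families are constructible over~$R$. Indeed, each module is supported on two level sets of $\lambda$ whose values differ by~$1$. Distinct comparable degrees in its support lie on different levels, and they differ by one of the finitely many elements of $Q_+$ with $\lambda=1$. Choose $p$ so that these elements are distinct modulo~$pQ$. Partition the support by level, residue modulo~$pQ$, dimension, and the matrices of the outgoing maps~$x^{g_j}$. With the complement of the support, these regions show that the family is uniform.

Finally, $\Hom(M_n,N_n)$ and $M_n\otimes N_n^\vee$ have the same length by~\eqref{eq:dual}.
\end{proof}

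\subsection{Powers of ideals}

\begin{proof}[Proof of Theorem~\ref{t:powers}]
Let $R=\kk[x_1,\dots,x_5,w]$. Let $D\subseteq\NN^5$ consist of the vectors $u$ that are supported on one of the following seven triangles and satisfy its congruence modulo~$16$:
$$
\begin{array}{lll}
123\colon\ u_1-u_2\equiv8\text{ or }9,\\
134\colon\ u_3\equiv0,&234\colon\ u_4\equiv8,&124\colon\ u_2\equiv0,\\
235\colon\ u_3\equiv0,&135\colon\ u_5\equiv8,&125\colon\ u_1\equiv0.
\end{array}
$$
Among the monomials $x^uw^j$ of degree divisible by~$128$, the holes are those with
$$
j=0\text{ and }u\notin16\NN^5,\qquad\text{or}\quad1\leq j\leq6,\qquad\text{or}\quad j=8\text{ and }u\in D.
$$
Let $H(n)$ be the set of holes of degree~$128n$. Put $I=\mm^{128}$ and $J=J_{H(1)}$.

\smallskip
\emph{Step 1: $J^n=J_{H(n)}$.}
The non-holes are closed under multiplication. If both factors involve~$w$, the product has $j\geq14$. Otherwise one factor is a $16$th power, and we use that $u+16e_l\in D$ implies $u\in D$ for $u\in\NN^5$.

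Conversely, let $x^uw^j$ be a non-hole of degree $128n$ with $n\geq2$. If $|u|\geq208$, we can remove eight factors $x_l^{16}$ without changing the support of~$u$. Otherwise $j>48$, and we can split the monomial into factors of degrees $128$ and $128(n-1)$ that are both divisible by~$w^9$. In either case it is a product of non-holes of these two degrees. By induction, $J^n$ and $J_{H(n)}$ agree in degree~$128n$.

A monomial of degree $128n+1$ with $n\geq2$ is divisible by a non-hole of degree $128(n-1)$. If $j\geq9$, take a divisor containing~$w^9$. Otherwise $|u|-5\cdot15\geq128(n-1)$, so take a $16$th power. Thus $\mm^{128n+1}\subseteq J^{n-1}\mm^{129}\subseteq J^n$, which completes this step.

\smallskip
\emph{Step 2: the holes with $j=8$.}
Put $L=16n-1$, so that these holes have $|u|=8L\equiv8\pmod{16}$. A \emph{wire} in the triangle $123$ is the set of its points with $u_1-u_2\in\{\delta,\delta+1\}$, where $\delta=8L-16\xi$ and $0\leq\xi\leq L$. Denote it by~$W_\xi$. It meets the side $12$ at $u_2=8\xi$. In each of the other six triangles, a wire is obtained by fixing the coordinate in its congruence at an allowed value. Every wire is a path along which each coordinate is monotone.

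Following wires from side to side gives the \emph{laps} below. The parentheses show the fixed coordinate of each wire.
\begin{align*}
\delta>0\colon\ \ &W_\xi,\ \ 134\ (u_3=16\xi),\ \ 234\ (u_4=\delta),\ \ 124\ (u_2=16\xi);\\
\delta<0\colon\ \ &W_\xi,\ \ 235\ (u_3=8L+\delta),\ \ 135\ (u_5=-\delta),\ \ 125\ (u_1=8L+\delta).
\end{align*}
Every wire occurs in exactly one lap. The lap starting with $W_\xi$ ends on $W_{\sigma(\xi)}$, where $\sigma(\xi)=2\xi$ if $2\xi<L$, and $\sigma(\xi)=2\xi-L$ otherwise. This permutation of $\{0,\dots,L\}$ is the perfect out-shuffle of $16n$ cards \cite{DGK}.

We claim that two wires containing equal or adjacent points are consecutive in this system, or else both belong to the lap of a fixed point $\xi\in\{0,L\}$. Distinct wires in one triangle are not adjacent. So let $u$ and $u'$ be equal or adjacent points on wires in different triangles. The coordinates of $u$ outside the common face sum to at most~$1$, and likewise for~$u'$.

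If the common face is the side $14$ or~$25$, then both wires equal that side, and they belong to the lap of $0$ or of~$L$, respectively. Otherwise the congruences show that each wire contains a point of $8\NN^5$ on the common face, within distance $3$ of $u$ or~$u'$. These two points are at distance at most~$7$, so they coincide. If the common point is not a vertex, it is a junction of consecutive wires. As for vertices, $1$ and $4$ lie only on the lap of~$0$, vertices $2$ and $5$ lie only on the lap of~$L$, and vertex $3$ lies on no wire.

This proves the claim. So the holes with $j=8$ form $\gamma(16n)$ components.

\smallskip
\emph{Step 3: counting free components.}
Apply Lemma~\ref{l:holes} with $r=m=128n$, so that $|q|=-1$. No hole with $j\leq6$ is adjacent to one with $j=8$.

The holes in $H_q$ with $j\leq6$ form at most one component. Indeed, those with $1\leq j\leq6$ are all the points of a box that have a given coordinate sum, so they are connected. A hole with $j=0$ is adjacent to one of them unless it equals $\max(q,0)$, in which case it is the only vertex of~$H_q$. Whether this component exists and is free is a Presburger condition on $(n,q)$.

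Now consider $j=8$, and suppose $q_l\neq0$ for some $l\leq5$. A hole with $u_l=0$ is then either absent from $H_q$ or grounded. Each lap has a wire whose triangle omits~$l$, and a free component avoids all such wires. By Step~2, it meets at most six wires. Each wire meets $H_q$ in a connected set, by monotonicity, so the component is a union of at most six such truncated wires. Being the lexicographically first point of a free component is therefore a Presburger condition. By~(P2), all the components counted so far contribute an eventually quasipolynomial function.

The only remaining degree is $q=(0,0,0,0,0,-1)$. There all holes with $j=8$ are present and none is grounded, so they contribute $\gamma(16n)$. This proves the formula in the theorem.

\smallskip
\emph{Step 4: growth of $\gamma$.}
The shuffle is multiplication by $2$ modulo~$L$. If $16n=2^a$, then $\sigma^a$ is the identity, so $\gamma(16n)\geq2^a/a$. In general $\sigma^a$ has at most $2^a$ fixed points, so $\gamma(16n)\leq2^{a+1}+16n/a$ for every $a\geq1$. Thus $\gamma(16n)$ is unbounded and is~$o(n)$. No eventually quasipolynomial function has both properties.
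\end{proof}

\begin{thebibliography}{DMMOW25}

\bibitem[DGK83]{DGK}
Persi Diaconis, Ronald Graham, and William Kantor, \emph{The mathematics of perfect shuffles}, Adv. in Appl. Math. \textbf{4} (1983), 175--196.

\bibitem[DMMOW25]{DMMOW}
Hailong Dao, Ezra Miller, Jonathan Monta\~no, Christopher O'Neill, and Kevin Woods, \emph{Quasipolynomial behavior via constructibility in multigraded algebra}, preprint, 2025; version of 25 September 2026. \textsf{arXiv:2512.18536}

\bibitem[Ele03]{Ele}
G\'abor Elek, \emph{The rank of finitely generated modules over group algebras}, Proc. Amer. Math. Soc. \textbf{131} (2003), 3477--3485.

\bibitem[GW78]{GW}
Shiro Goto and Keiichi Watanabe, \emph{On graded rings, II ($\ZZ^n$-graded rings)}, Tokyo J. Math. \textbf{1} (1978), 237--261.

\bibitem[Kod93]{Kod}
Vijay Kodiyalam, \emph{Homological invariants of powers of an ideal}, Proc. Amer. Math. Soc. \textbf{118} (1993), 757--764.

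\bibitem[KS18]{KS}
Masaki Kashiwara and Pierre Schapira, \emph{Persistent homology and microlocal sheaf theory}, J. Appl. Comput. Topol. \textbf{2} (2018), 83--113.

\bibitem[KT08]{KT}
Daniel Katz and Emanoil Theodorescu, \emph{Hilbert polynomials for the extension functor}, J. Algebra \textbf{319} (2008), 2319--2336.

\bibitem[Lec53]{Lec}
Christer Lech, \emph{A note on recurring series}, Ark. Mat. \textbf{2} (1953), 417--421.

\bibitem[Les15]{Les}
Michael Lesnick, \emph{The theory of the interleaving distance on multidimensional persistence modules}, Found. Comput. Math. \textbf{15} (2015), 613--650.

\bibitem[Mel05]{Mel}
Leif Melkersson, \emph{Modules cofinite with respect to an ideal}, J. Algebra \textbf{285} (2005), 649--668.

\bibitem[Mili20]{Mic}
Nikola Mili\'cevi\'c, \emph{Convolution of persistence modules}, preprint, 2020. \textsf{arXiv:2010.02020}

\bibitem[Mill25]{Mil}
Ezra Miller, \emph{Homological algebra of modules over posets}, SIAM J. Appl. Algebra Geom. \textbf{9} (2025), 483--524.

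\bibitem[MS05]{MS}
Ezra Miller and Bernd Sturmfels, \emph{Combinatorial commutative algebra}, Graduate Texts in Mathematics, vol.~227, Springer, New York, 2005.

\bibitem[Sch86]{Sch}
Alexander Schrijver, \emph{Theory of linear and integer programming}, Wiley, Chichester, 1986.

\bibitem[The03]{The}
Emanoil Theodorescu, \emph{Bivariate Hilbert functions for the torsion functor}, J. Algebra \textbf{265} (2003), 136--147.

\bibitem[Woo15]{Woo}
Kevin Woods, \emph{Presburger arithmetic, rational generating functions, and quasi-polynomials}, J. Symb. Log. \textbf{80} (2015), 433--449.

\end{thebibliography}
\end{document}
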